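# Proof of Gas-Liquid Phase Separation in Spin-Half Lattice Bosons at Finite Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin-half bosons with inter-spin attraction and intra-spin repulsion have been predicted to separate into a gas and a condensed liquid. We prove that this separation occurs in the two-component Bose-Hubbard model in two and three dimensions when the two interactions nearly cancel. At any temperature $T>0$, and for sufficiently weak but fixed couplings, the exact pressure has a kink, so the isotherm contains a strictly horizontal segment. A one-loop formula gives the density jump to leading order, and the finite-size rounding is at most of the order of the inverse volume.

***Introduction.***— The possibility that Bose condensation accompanies a gas-liquid transition was raised long ago [1]. It gained experimental relevance with the droplets of attractive Bose mixtures, where fluctuations compete with an almost vanishing mean-field energy [2,3]. Using the Hartree-Fock and Popov theories, He, Gao and Yu [4] predicted a normal-superfluid phase separation (PS) for spin-half bosons at finite temperature. They also noted that these approximations produce a spurious first-order transition in a purely repulsive gas. The prediction therefore needs an independent basis.

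Path-integral simulations of finite systems have since found liquid-vapor coexistence in the droplet regime [5]. First-order condensation has also been obtained with three-body repulsion [6] and with infinite-range forces [7]. For repulsive short-range gases, rigorous work has established asymptotic expansions of the energy and free energy [8,9], and condensation of hard spheres [10]. An asymptotic expansion, however, cannot tell a jump from a steep crossover. The established ways of proving a jump rely on convergent expansions in both phases [11,12] or on reflection positivity [13]. Neither is available for the gapless liquid considered here.

In this Letter we prove the jump directly from the quantum Hamiltonian on a lattice, taking the thermodynamic limit at fixed couplings. To our knowledge this is the first proof of the PS predicted in Ref. [4]. It includes equal and opposite scattering lengths, extends into the droplet regime left open there, and also holds in two dimensions.

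***EoS of a Homogeneous System.***— On the torus $\Lambda=(\mathbb Z/L\mathbb Z)^d$, with $d=2,3$ and unit hopping and $k_B$, let

$$H=K+\sum_x\Big[\frac U2\sum_\sigma n_{x\sigma}(n_{x\sigma}-1)+U_{\uparrow\downarrow}n_{x\uparrow}n_{x\downarrow}-\mu n_x\Big],$$

where $K=\sum_{\sigma,\langle xy\rangle}(a_{x\sigma}-a_{y\sigma})^\dagger(a_{x\sigma}-a_{y\sigma})$. We write

$$\tfrac12(U-U_{\uparrow\downarrow})=1/s,\qquad \tfrac12(U+U_{\uparrow\downarrow})=\gamma/s^2,\qquad \mu+U/2=\nu/s,$$

with $s$ large and $\gamma>0$. In terms of $n_x=n_{x\uparrow}+n_{x\downarrow}$ and $m_x=n_{x\uparrow}-n_{x\downarrow}$,

$$H=K+\sum_x\Big[\frac{m_x^2}{2s}+\frac{\gamma n_x^2}{2s^2}-\frac{\nu n_x}{s}\Big].\tag{1}$$

Both interaction terms are positive, so the Gross-Pitaevskii energy predicts no PS.

Let $\epsilon_k=2\sum_i(1-\cos k_i)$, and let $\int_k$ be the Brillouin-zone average. For $d=3$ the scattering lengths obey $8\pi a_{\sigma\sigma'}=U_{\sigma\sigma'}/(1+\gamma_0U_{\sigma\sigma'})$ with $\gamma_0=\int_k 1/2\epsilon_k$. Hence $4\pi(a+a_{\uparrow\downarrow})\simeq(\gamma-\gamma_0)/s^2$. The range $\gamma>\gamma_0$ belongs to the regime of Ref. [4], and $\gamma<\gamma_0$ to the droplet regime.

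Around a condensate of density $s\rho$, the two Bogoliubov modes with kinetic energy $\epsilon$ have free energy

$$g(\epsilon,\rho)=T\ln(1-e^{-\epsilon/T})+T\ln(1-e^{-E/T})+\tfrac12(E-\epsilon),\qquad E=\sqrt{\epsilon(\epsilon+2\rho)}.$$

The one-loop equation of state (EoS) is determined by $P_0=-\int_k g(\epsilon_k,0)$ and

$$w(\rho)=\frac\gamma2\rho^2+\int_k[g(\epsilon_k,\rho)-g(\epsilon_k,0)]
=\frac\gamma2\rho^2+\frac T2\sum_{j\in\mathbb Z}\int_k\ln\Big[1+\frac{2\rho\epsilon_k}{\epsilon_k^2+(2\pi jT)^2}\Big].\tag{2}$$

The second form follows from the product formula for $\sinh$. It shows that $w''$ increases strictly from $-\infty$ to $\gamma$. Since $(\rho w'-w)'=\rho w''$, the ratio $w(\rho)/\rho$ has a unique minimum $\nu_*$, at some $\rho_*>0$ with $w''(\rho_*)>0$. Thus

$$V(\rho)=w(\rho)-\nu_*\rho\ \ge 0$$

vanishes only at $0$ and $\rho_*$. This double well is generated by fluctuations, as in the Coleman-Weinberg mechanism [14].

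***Gas-Liquid PS.***— Let $P(\mu)=\lim_{L\to\infty}TL^{-d}\ln\mathrm{Tr}\,e^{-H/T}$ be the exact pressure. The limit exists by the usual subadditivity argument.

**Theorem.** *Fix $d\in\{2,3\}$, $T>0$, $\gamma>0$ and a sufficiently small $\delta>0$. There is an $s_0$ such that the following holds for every $s\ge s_0$.*

*(i) $P$ has a kink at some $\mu_c$. The coexisting densities $n_1=P'(\mu_c^-)$ and $n_2=P'(\mu_c^+)$ satisfy*

$$n_1\le2\delta s,\qquad |n_2-\rho_*s|\le2\delta s.$$

*Moreover $|\nu_c-\nu_*|\le\delta$ and $|P(\mu_c)-P_0|\le\delta$.*

*(ii) There is an integer $\ell$ such that, for all large multiples $L$ of $\ell$, the density $n$ of the finite system rises from $2\delta s$ to $(\rho_*-2\delta)s$ within a $\mu$-interval of length at most $24T/(\delta sL^d)$.*

*(iii) For these $L$ and $|\nu-\nu_c|\le1/s$, one has $\sum_\sigma\langle a^\dagger_{x\sigma}a_{y\sigma}\rangle\ge n-\delta s$ whenever $|x-y|\le\sqrt s/\delta$.*

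By (i), the pressure is exactly constant for $n_1\le n\le n_2$. By (iii), the liquid is almost fully condensed over many interface widths, the width being of order $\sqrt s$.

The proof is given in the Supplementary Material. An interface costs a free energy of order $\sqrt s$ per unit area. To use this in a Peierls argument, one must control regions of arbitrary shape with no error proportional to their volume. We do so by filling the complement of a region with a piece of the exact Gibbs state. Strong subadditivity [15] shows that such a piece never has a higher free energy per site than the bulk. Matching the condensate phases along the seam costs only a small fraction of the interface tension.

***Density Profiles in a Trap.***— Within the local density approximation, the density is $P'(\mu-V_{\rm ext}(x))$. The discontinuous profile proposed as a signature in Ref. [4] then follows from the exact EoS. The step lies at $V_{\rm ext}=\mu-\mu_c$ and has height close to $\rho_*s$. For $d=3$ and large $\gamma$, the nonanalytic term $-T(2\rho)^{3/2}/12\pi$ of Eq. (2) gives $\rho_*\simeq T^2/(18\pi^2\gamma^2)$.

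***Discussion and Conclusion.***— The theorem concerns a lattice, with $1+U_{\uparrow\downarrow}/U$ of order $1/s$. It does not address weak inter-spin attraction. Since $s_0$ depends on $T$, it does not conflict with the end of the coexistence line seen at fixed couplings in Ref. [5]. Coherence is proved only on the scale in (iii). We do not prove off-diagonal order at infinite distance in the liquid, or its absence in the gas. Within these limits, the PS is a property of the many-body Hamiltonian and not an artifact of self-consistent approximations.

Several ingredients are standard: Bogoliubov theory in Neumann boxes [8], the excitation map [16], the Modica-Mortola bound [17], De Giorgi's averaging over layers, and coarse-grained contours [12]. Shearer's inequality has entered Peierls arguments for discrete classical spins in a different way [18]. The new steps are Lemmas 4–6 and the induction in Sec. IV.

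---

# Supplementary Material

## I. Local Bounds on the Free Energy

Constants $C,c>0$ depend only on $d,T,\gamma$, while $C_\delta$ may also depend on $\delta$. We first fix $\delta$ small and then take $s$ large. The symbol $o(1)$ refers to $s\to\infty$, uniformly in $L$, in regions and in states. Set

$$r=\lceil\ln s\rceil,\qquad \ell=r\lceil\delta^{-5}\sqrt s/r\rceil,\qquad \tau=\sqrt s\,\ell^{d-1},$$

so that $\ell^d=(\delta^{-5}+o(1))\tau$. Divide $\Lambda$ into *blocks* $Q$ of side $\ell$, and these into *cells* $B$ of side $r$. A region $D$ has $|D|$ sites, $\#D$ blocks and scaled density $\rho_D=N_D/(s|D|)$. We write $\rho_-=0$, $\rho_+=\rho_*$, and $B\sim B'$ for cells sharing a face.

Let $H_D$ contain the sites and bonds of (1) inside $D$. For a state $\omega$ of finite energy, define

$$F_D(\omega)=\omega(H_D)-TS(\omega_D)+P_0|D|.$$

Bond energies are positive and entropy is subadditive, so for disjoint regions

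$$F_{D\cup D'}\ge F_D+F_{D'}.\tag{S1}$$

Throughout, $\nu=\nu_*+o(1)$.

For $\zeta\in\mathbb C^2$ let $m(\zeta)=|\zeta_\uparrow|^2-|\zeta_\downarrow|^2$. The wells are $\mathcal Z_-=\{0\}$ and $\mathcal Z_+=\{|\zeta_\uparrow|^2=|\zeta_\downarrow|^2=\rho_*/2\}$, with union $\mathcal Z$. Put $G(y)=y+y^4$. Equation (2) gives

$$V(\rho)\ge c\,\mathrm{dist}(\sqrt\rho,\{0,\sqrt{\rho_*}\})^2+c(\rho-2\rho_*)_+^2,\qquad V(|\zeta|^2)\le C\,G(\mathrm{dist}(\zeta,\mathcal Z)).\tag{S2}$$

Near $\zeta=0$, the upper bound uses $\ln(1+y)\le\sqrt y$ in the $j=0$ term.

Let $\sqrt s\,z_{x\sigma}$ be the outcome of a coherent-state measurement in $\omega$. Its moduli are distributed as follows: draw the occupation numbers, then draw the $s|z_{x\sigma}|^2$ as independent Gamma variables of shape $n_{x\sigma}+1$. This puts $z$ and the occupation numbers on one probability space, with expectation $\mathbb E$.

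Let $\bar z_B$ be the cell average of $z$, and $\mathsf d_B=\mathrm{dist}(\bar z_B,\mathcal Z)$. For a union $D$ of cells, define

$$\mathcal E_D=r^d\sum_{B\subset D}\Big[\mathsf d_B^2+\mathsf d_B^4+\big|\rho_B-|\bar z_B|^2\big|\Big]+sr^{d-2}\sum_{B\sim B'\subset D}|\bar z_B-\bar z_{B'}|^2,$$

$$\mathcal I_D(\psi)=s\sum_{\langle xy\rangle\subset D}|\psi_x-\psi_y|^2+\sum_{x\in D}\big[s\,m(\psi_x)^2+V(|\psi_x|^2)\big].$$

**Lemma 1.** *For every state,*

$$\mathbb E\,\mathcal E_D\le CF_D+o(|D|),\qquad \mathbb E\,\mathcal I_D(z)+s^{-2}\sum_{x\in D}\langle n_x^2\rangle\le C(F_D+|D|).$$

*Proof.* (a) *Fixed particle numbers.* First let $D$ be one cell, or a pair $B\sim B'$, with $v$ sites. Its graph Laplacian $h$ has gap at least $r^{-2}$. For one cell put $h'=h$. For a pair put $h'=h-|e\rangle\langle e|/2r^2$, where $e=(1_B-1_{B'})/\sqrt v$.

Let $e_k$ be a real eigenbasis of $h'$ with $e_0$ constant. The other eigenvalues satisfy $\epsilon_k'\ge1/2r^2$. Let $K'$ be the second quantization of $h'$, and $M_k=\sum_xe_k(x)m_x$.

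Fix $N_\uparrow,N_\downarrow$, with sum $N=sv\rho$. Since $\sum n_x^2\ge N^2/v$ and $\sum m_x^2=\sum_kM_k^2$, it suffices to bound from below the free energy of

$$H'=K'+\frac1{2s}\sum_{k\ne0}M_k^2 .$$

We first control the number $N_{\rm ex}$ of atoms outside $e_0$. One has $K'M_k^2+M_k^2K'\ge[M_k,[M_k,K']]$. The double commutators sum to twice the hopping part of $K'$, which is at least $-CN$. Hence

$$H'^2\ge K'^2-CN/s .$$

In the Gibbs state of $H'$, $\langle e^{H'/2T}\rangle=Z(2T)/Z(T)$. Bound the numerator by the free gas of excited modes. Bound the denominator using the state $N_{\rm ex}=0$, whose energy is at most $N/2s$. The ratio is at most $\exp[Cv(\ln r+\rho)]$. Since $\ln^2y$ is concave for $y\ge\exp(1)$, Jensen's inequality gives $\langle H'^2\rangle\le Cv^2(\ln r+\rho)^2$. With $N_{\rm ex}\le2r^2K'$, a relation between commuting operators, we obtain

$$\langle(N_{\rm ex}+1)^2\rangle\le r^C(1+\rho^2).\tag{S3}$$

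Now embed the sector in the Fock space of the excited modes [16]. Then $a^\dagger_{k\sigma}a_{0\sigma}$ becomes $a^\dagger_{k\sigma}\sqrt{N_\sigma-N_{{\rm ex},\sigma}}$. Put

$$X_k=v^{-1/2}\sum_{\sigma=\pm1}\sigma\sqrt{N_\sigma}\,(a_{k\sigma}+a^\dagger_{k\sigma}).$$

Using $\sqrt N-\sqrt{N-j}\le\sqrt j$ and $|e_k(x)|\le1$, we find $\|(M_k-X_k)\Psi\|\le C\|(N_{\rm ex}+1)\Psi\|$. Therefore

$$\langle M_k^2\rangle\ge(1-1/r)\langle X_k^2\rangle-Cr\langle(N_{\rm ex}+1)^2\rangle .$$

After a rotation in spin space, $X_k^2/2s=\frac\rho2(b_k+b_k^\dagger)^2$ for a single mode $b_k$. By (S3), the free energy of $H'$ is thus at least

$$\sum_{k\ne0}g\big(\epsilon_k',(1-1/r)\rho\big)-o(v)(1+\rho^2).$$

(b) *The mode sum.* The function $g$ is increasing in $\epsilon$, concave in $\rho$, and satisfies $-C(1+|\ln\epsilon|)\le g\le\rho/2$. By interlacing, replacing $h'$ by $h$ changes the sum by at most $C(\ln r+\rho)$. Comparing monotone Riemann sums with the integral gives

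$$\sum_{k\ne0}g(\epsilon_k,\rho)=v\int_kg(\epsilon_k,\rho)+O\big(v(1+\rho)\ln r/r\big).\tag{S4}$$

By concavity, removing the factor $1-1/r$ costs at most $Cv(1+\rho)/r$.

For a general state, discard the blocks that are off-diagonal in $(N_\uparrow,N_\downarrow)$. This preserves the energy and does not lower the entropy. The distribution of the two numbers has entropy at most $2+2\ln(1+\langle N\rangle)$, which is $o(v)(1+\langle\rho_D\rangle)$ because $v\gg\ln s$. Since $1+\rho^2\le C(1+V)$, we conclude

$$F_D\ge\tfrac12v\langle V(\rho_D)\rangle+\tfrac14sr^{d-2}\,\mathbb E|\bar z_B-\bar z_{B'}|^2-o(v).\tag{S5}$$

The middle term comes from $h-h'$ and is absent for one cell.

(c) *The second bound.* The same argument at temperature $2T$, summed over cells, gives $\omega(H_D)-2TS(\omega_D)\ge-C|D|$. Hence $\omega(H_D)\le2F_D+C|D|$. The measurement adds $4$ to each bond energy, and $\mathbb E\,s^2m(z_x)^2=\langle m_x^2+n_x+2\rangle$. The second bound follows.

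(d) *The first bound.* Let $\hat\rho_B$ be the cell average of $|z_x|^2$, and set

$$\eta_B=\big|\rho_B-|\bar z_B|^2\big|+(|\bar z_{B\uparrow}|-|\bar z_{B\downarrow}|)^2+(\hat\rho_B-\rho_B)^2.$$

We use three facts.

- The Gamma law gives $\mathbb E(\hat\rho_B-\rho_B)^2\le C\langle1+\rho_B\rangle/s$.
- The Poincaré inequality bounds the variance of $z$ over the cell, $\hat\rho_B-|\bar z_B|^2$, by $Cr^{2-d}\mathcal I_B(z)/s$.
- Pointwise, $(|z_\uparrow|-|z_\downarrow|)^2\le|m(z)|\le s^{-1/2}(1+s\,m(z)^2)$.

With (c), they give $r^d\,\mathbb E\eta_B\le Cs^{-1/2}(F_B+r^d)$. By (S2), $\mathsf d_B^2+\mathsf d_B^4\le C[V(\rho_B)+\eta_B]$. For the fourth power when $|\bar z_B|^2>4\rho_*$, use $\mathsf d_B^4\le\hat\rho_B^2\le C(\hat\rho_B-2\rho_*)^2$.

Finally, split the adjacent pairs in $D$ into at most $4d$ families of disjoint pairs. Apply (S1) and (S5) to each family, completed by single cells, and to the partition into single cells. Adding the results proves the first bound. ∎

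**Lemma 2.** *For every field $\psi:D\to\mathbb C^2$ there is a state with $\langle a_x\rangle=\sqrt s\,\psi_x$, with at most $C\ln r$ atoms per site after this mean is subtracted, and with*

$$F_D\le C\,\mathcal I_D(\psi)+o(|D|).$$

*Proof.* In each cell, let $\zeta$ be the value of $\psi$ at a fixed corner. Call the cell smooth if $|\zeta|^2\le2\rho_*$ and $|\psi-\zeta|\le s^{-1/4}$ throughout it. In a smooth cell, put the constant modes in the vacuum. Put the other modes in the Gibbs state of

$$K_B+\tfrac12\sum_{k\ne0}\Big[\sum_\sigma\sigma(\bar\zeta_\sigma a_{k\sigma}+\zeta_\sigma a_{k\sigma}^\dagger)\Big]^2 .$$

In the remaining cells take the vacuum. Displace the product state by $\sqrt s\,\psi$.

Mode $k$ holds at most $C/\epsilon_k$ atoms, and $|e_k(x)|^2\le2^d/r^d$. This gives at most $C\ln r$ atoms per site. By Wick's rule, higher moments are bounded by powers of $\ln r$. The displacement contributes the gradient term of $\mathcal I_D$ to $K$. Fluctuations on the bonds between cells contribute $O(|D|\ln r/r)$.

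In a smooth cell, $m_x$ is the sum of $s\,m(\psi_x)$, a linear term of order $\sqrt s$, and a quadratic term. Odd moments vanish, and replacing $\psi_x$ by $\zeta$ in the linear term costs $o(1)$ per site. By (S4), the remaining free energy per site is at most $s\,m(\psi_x)^2+V(|\psi_x|^2)+o(1)$.

Any other cell costs at most $C(\mathcal I_B+r^d)$, and there $\mathcal I_B\ge cr^d$. Indeed, either its gradient term exceeds $\sqrt s/(dr)$, or $V\ge c$ on the whole cell. ∎

Let $\omega^\nu$ be the Gibbs state on $\Lambda$ and $f(\nu)=F_\Lambda(\omega^\nu)/L^d$. The function $f$ is concave, and $\rho(\nu)=-f'(\nu)$ is the scaled density. Define $\nu_-<\nu_0<\nu_+$, depending on $L$, by

$$\rho(\nu_-)=2\delta,\qquad\rho(\nu_0)=\rho_*/2,\qquad\rho(\nu_+)=\rho_*-2\delta .$$

**Our goal is to bound $\nu_+-\nu_-$ by $24T/(\delta L^d)$.**

Apply Lemma 1 at $\nu_*$ to $\omega^\nu$, and compare with the states of Lemma 2 for constant $\psi\in\mathcal Z_\pm$. This gives $(\nu-\nu_*)[\rho_\pm+o(1)-\rho(\nu)]\le o(1)$ for both signs. Hence $\nu_\pm=\nu_*+o(1)$.

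We fix a window of width $o(1)$ that contains $[\nu_--2/s,\nu_++2/s]$ for all $L$. We also add a constant $o(1)$ per site to $H$, so that throughout the window

$$\mathbb E\,\mathcal E_D\le CF_D,\qquad F_D\ge0,\qquad 0\le f=o(1).\tag{S6}$$

The last fact needed is Shearer's inequality. Order the sites. Strong subadditivity gives $S(\omega_D)\ge\sum_{y\in D}S(y\,|\,\text{all earlier sites})$. Averaging over translates of $D$ yields $S(\omega^\nu_D)\ge|D|S(\omega^\nu)/L^d$. Since $D$ contains at most $|D|$ bonds in each direction,

$$F_D(\omega^\nu)\le f(\nu)|D|\qquad\text{for every }D.\tag{S7}$$

## II. Cost of an Interface

Let $u_B=|\bar z_B|/\sqrt{\rho_*}$. Given $\lambda\in[\frac13,\frac23]$, say that a cell has type $+$ if $u_B>\lambda$, and type $-$ otherwise. The distance from $\bar z_B$ to the well of its type is at most $C\mathsf d_B$. By the Cauchy-Schwarz inequality,

$$\frac{r^d}{\ell^d}\sum_{B\subset Q}|\rho_B-\rho_{{\rm type}(B)}|\le C\sqrt{\mathcal E_Q/\ell^d}+C\mathcal E_Q/\ell^d .\tag{S8}$$

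Together with (S6) and (S7), this shows that in the Gibbs states

$$\langle(\rho_Q-\rho_*)_+\rangle=o(1),\qquad\omega^{\nu_\pm}(|\rho_Q-\rho_\pm|)\le3\delta.\tag{S9}$$

Let $Q^*$ be the cube of $3^d$ blocks centered on $Q$, and define

$$\mathsf D_Q=\min_\pm\max_{Q'\subset Q^*}|\rho_{Q'}-\rho_\pm| .$$

**Lemma 3.** *If $\mathsf D_Q\ge\delta/2$, then $\mathcal E_{Q^*}\ge c\,\delta^{1-1/d}\tau$.*

*Proof.* Write $\mathcal E=\mathcal E_{Q^*}$; we may assume $\mathcal E\le\tau$. Let $\tilde u_B$ be $u_B$ truncated to $[\frac13,\frac23]$. If $\tilde u_B\ne\tilde u_{B'}$, then either one of the two cells has $\mathsf d\ge c$, or $|u_B-u_{B'}|\ge\frac13$. In both cases

$$r^d(\mathsf d_B^2+\mathsf d_{B'}^2)+sr^{d-2}|\bar z_B-\bar z_{B'}|^2\ge c\sqrt s\,r^{d-1}|\tilde u_B-\tilde u_{B'}|.$$

Sum over pairs, and note that $|\tilde u_B-\tilde u_{B'}|$ is the measure of the set of $\lambda$ that separate the two types. So for some $\lambda$, at most $C\mathcal E/(\sqrt s\,r^{d-1})$ adjacent pairs have different types.

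The isoperimetric inequality for a cubic grid of side $b$ states that a subset of volume fraction $\alpha\le\frac12$ has at least $c\,\alpha^{1-1/d}b^{d-1}$ boundary edges [19]. The minority type therefore has fraction at most $C(\mathcal E/\tau)^{d/(d-1)}$. With (S8),

$$\mathsf D_Q\le C(\mathcal E/\tau)^{d/(d-1)}+C\delta^{5/2},$$

and the claim follows for small $\delta$. ∎

## III. Regions of Arbitrary Shape

Two blocks *touch* if they meet at a face, an edge or a corner. For a union $R$ of blocks, $\partial R$ denotes the union of its blocks that touch the complement, and $\partial^2R=\partial R\cup\partial(R\setminus\partial R)$. A state is *symmetric* if it commutes with $N_\uparrow$ and $N_\downarrow$. Put $\zeta_-=0$ and $\zeta_+=\sqrt{\rho_*/2}\,(1,1)$.

**Lemma 4.** *Let $\omega$ be a symmetric state on $R$, and choose a sign. There is a state $\omega'$ on $R$ with*

$$F_R(\omega')\le F_R(\omega)+C\delta^2F_{\partial R}(\omega)+C\tau\sum_{Q\subset\partial R}\big[\delta+\omega(|\rho_Q-\rho_\pm|)\big],$$

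*such that $\sum_\sigma\omega'\big((a_{x\sigma}-\sqrt s\,\zeta_{\pm,\sigma})^\dagger(a_{x\sigma}-\sqrt s\,\zeta_{\pm,\sigma})\big)\le C\ln r$ at every site next to the complement.*

*Proof.* (a) *Replacing a layer.* Let $t(x)$ be the distance from $x$ to the complement in the maximum norm. Choose $t_0$ uniformly among the multiples of $r$ in $[\ell/2,\ell]$. Then $D=\{x\in R:t(x)\le t_0\}$ is a union of cells in $\partial R$.

Measure $z$ on $D$, and let $\omega^z$ be the conditional state on $R\setminus D$. On $D$, prepare the state of Lemma 2 for a field $\psi$ built from $z$, with $\psi=z$ where $t=t_0$. Let $\omega'$ be the average of these product states.

A measurement on $D$ cannot increase its mutual information with $R\setminus D$. Therefore

$$\mathbb E\,S(\omega^z)\ge S(\omega_R)-S(\omega_D).$$

Each bond between $D$ and $R\setminus D$ gains an energy of at most $2+C\ln r$, and there are at most $C\ell^{d-1}\#\partial R$ such bonds. Concavity of the entropy and $F_D(\omega)\ge0$ now give

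$$F_R(\omega')\le F_R(\omega)+C\,\mathbb E\,\mathcal I_D(\psi)+o(\tau)\#\partial R .\tag{S10}$$

(b) *The field $\psi$.* We need three auxiliary objects.

- Let $\phi_x$ be the average of $\bar z_{B(y)}$ over $y\in x+[0,r)^d$, where $B(y)$ is the cell containing $y$. Its gradient is $1/r$ times an average of differences between adjacent cells. Hence $s\sum|\nabla\phi|^2\le C\mathcal E_{\partial R}$ over the sites where it is used below.
- Let $\Pi\zeta$ be obtained by reducing the larger of $|\zeta_\uparrow|,|\zeta_\downarrow|$ to the smaller, keeping both phases. The map $\Pi$ is Lipschitz and fixes $\mathcal Z$. It satisfies $m(\Pi\zeta)=0$ and $|\zeta-\Pi\zeta|^2\le|m(\zeta)|$, and $|m|$ decreases along the segment from $\zeta$ to $\Pi\zeta$.
- For $y\in\mathbb C$ let $\Theta(y)=\arg y\cdot\min\{1,\mathrm{dist}(y,(-\infty,0])/\delta\}$. This function is bounded by $\pi$ and has Lipschitz constant $C/\delta$.

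Put $p=\lceil s^{1/4}\rceil$ and $j=t_0-t(x)$. Let $\chi_1,\dots,\chi_4$ rise linearly in $j$ from 0 to 1 on the successive intervals with endpoints

$$0,\quad p,\quad 2p,\quad p^2,\quad p^2\lceil1/\delta\rceil,$$

and be constant elsewhere. For the sign $-$ set $\xi=0$. For the sign $+$ set

$$\xi_{x\sigma}=\sqrt{\rho_*/2}\,\exp[i(1-\chi_4)\Theta(\phi_{x\sigma})].$$

Define

$$\psi=(1-\chi_1)z+\chi_1\,\Pi\big((1-\chi_2)z+\chi_2[(1-\chi_3)\phi+\chi_3\xi]\big).$$

Since $r\ll p$ and $p^2/\delta\ll\ell$, this uses only cells in $D$, and $\psi=\zeta_\pm$ next to the complement.

(c) *The cost of $\psi$.* We estimate $\mathcal I_D(\psi)$ in three zones.

*Zone $0\le j\le2p$.* Here $s|z-\Pi z|^2/p^2\le1+s\,m(z)^2$. By the Poincaré inequality, the sums of $|\nabla\phi|^2$ and $|\phi-z|^2/r^2$ are bounded by nearby sums of $C|\nabla z|^2$. So this zone costs at most $C(\mathcal I(z)+\text{volume})$, evaluated on its $3r$-neighborhood in $D$. A given site lies there with probability at most $Cp/\ell$. By Lemma 1, the mean cost is $o(1)(F_{\partial R}+|\partial R|)$.

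*Zone $2p\le j\le p^2$.* A site lies here with probability at most $C\delta^5$. We have $m(\psi)=0$ and $|\psi-\xi|\le C|\phi-\xi|$. By (S2), the cost per site is at most

$$C\delta^{-2}s|\nabla\phi|^2+C\,G(|\phi-\xi|).$$

Because $\omega$ is symmetric, the phase of $\phi_{x\sigma}$ is uniformly distributed. The cutoff in $\Theta$ therefore matters only with probability $C\delta$ when $\phi_x$ is near $\mathcal Z_+$. For either sign,

$$\mathbb E\,G(|\phi-\xi|)\le C\delta+C\,\mathbb E\,G(\mathrm{dist}(\phi,\mathcal Z_\pm)).$$

Assign types with $\lambda=\frac12$. Suppose all cells within distance $2r$ of $x$ have $\mathsf d_B\le1$. Then $G(\mathrm{dist}(\phi_x,\mathcal Z_\pm))$ is at most $C$ times the sum of $\mathsf d_{B(x)}$, the nearby differences $|\bar z_B-\bar z_{B'}|$, and the indicator that $B(x)$ has the wrong type. Otherwise it is at most $C\max\mathsf d_B^4$ over those cells.

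The number of cells of the wrong type is controlled by $|\rho_Q-\rho_\pm|$ and (S8). Using $y\le\delta+y^2/\delta$, we get

$$\sum_xG(\mathrm{dist}(\phi_x,\mathcal Z_\pm))\le C\ell^d\sum_{Q\subset\partial R}(\delta+|\rho_Q-\rho_\pm|)+C\mathcal E_{\partial R}/\delta .$$

*Zone $p^2\le j\le p^2\lceil1/\delta\rceil$.* A site lies here with probability at most $C\delta^4$. Since $\psi=\xi\in\mathcal Z$, only the gradient contributes. The cost per site is at most $C\delta^{-2}s|\nabla\phi|^2+C\delta^2$.

Add the three zones, and use $\delta^5\ell^d\le2\tau$ and (S6). Inserting the sum in (S10) proves the lemma. ∎

**Lemma 5.** *At $\nu=\nu_\pm$, every union $R$ of blocks and every symmetric state satisfy*

$$F_R(\omega)-f(\nu_\pm)|R|\ge\delta F_{\partial^2R}(\omega)-C_1\tau\sum_{Q\subset\partial R}\big[\delta+\omega(|\rho_Q-\rho_\pm|)\big],$$

*where $C_1$ depends only on $d,T,\gamma$.*

*Proof.* Write $\Delta_R$ for the left side. The case of empty $\partial R$ is immediate.

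Apply Lemma 4 to $\omega$ on $R$, and to $\omega^\nu$ on $\Lambda\setminus R$, with a common sign. For the moment this sign is arbitrary. Take the product of the two resulting states. Each bond between them has energy at most $C\ln r$, and the product has $F_\Lambda\ge f(\nu)L^d$. Applying (S7) to $\Lambda\setminus R$ and to its boundary blocks gives

$$\Delta_R\ge-C\delta^2F_{\partial R}-C\tau\sum_{Q\subset\partial R}\big[\delta+(\omega+\omega^\nu)(|\rho_Q-\rho_\pm|)\big].\tag{S11}$$

It remains to reverse the sign of the first term. Use (S11) with the sign $-$. Lemma 1 gives $\omega(\rho_Q)\le C+CF_Q/\ell^d$, so

$$\Delta_R\ge-C\delta^2F_{\partial R}-C\tau\#\partial R.\tag{S12}$$

Let $\Xi\ge0$ be the smallest number such that $\Delta_R\ge-\Xi\,\tau\#\partial R$ for all regions and all symmetric states. It is finite because $F_R\ge0$ and the torus is finite. By (S1), applied to $\partial R$ and $R\setminus\partial R$,

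$$\Delta_R\ge F_{\partial R}-(3^d\Xi+1)\tau\#\partial R .$$

Eliminating $F_{\partial R}$ between this and (S12) gives $\Xi\le C\delta^2(3^d\Xi+1)+C$. Thus $\Xi\le C$, independently of $L$. Removing two layers of blocks instead of one now yields

$$\Delta_R\ge F_{\partial^2R}-C\tau\#\partial R.\tag{S13}$$

Finally, use (S11) with the sign of $\nu_\pm$, and bound the $\omega^\nu$ term by (S9). Add $1-2\delta$ times that inequality to $2\delta$ times (S13). Since $F_{\partial R}\le F_{\partial^2R}$, the lemma follows. ∎

## IV. Peierls Estimate and the Density Jump

From now on, probabilities refer to the occupation numbers in $\omega^{\nu_0}$. Let $\mathcal N=(L/\ell)^d$ be large.

Call a block *bad* if $\mathsf D_Q>\delta$. Any other block carries the sign that attains the minimum in $\mathsf D_Q$, and touching blocks that are not bad have equal signs. *Contours* are the components, under touching, of the union of the cubes $Q^*$ with $Q$ bad. The diameter of a contour is the side, in blocks, of the smallest cube containing it.

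Fix an integer $1\le k\le\ln\mathcal N$. Let $\Gamma$ be the union of the contours of diameter at least $k$, and call the other contours small. The *hull* of a small contour consists of the contour and everything it encloses.

We use the following theorem of Kesten [20]. For $d\ge2$, if a finite set of blocks is connected under touching, then the exterior blocks that touch it form a connected set. These blocks therefore share one sign. Assign that sign to the whole hull of each outermost small contour.

This splits $\Lambda\setminus\Gamma$ into regions $R_+$ and $R_-$ that do not touch. A block touching $\Gamma$ lies in no small hull, since otherwise that hull would contain a large contour. Consequently:

- every block of $\partial R_\pm$ has $|\rho_Q-\rho_\pm|\le\delta$, and there are at most $3^d\#\Gamma$ such blocks;
- at least $3^{-d}\#\Gamma$ bad blocks have $Q^*\subset\Gamma$.

Define

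$$W=\sum_\pm\Big\{(\nu_\pm-\nu_0)N_{R_\pm}/s+[f(\nu_\pm)-f(\nu_0)]\,|R_\pm|\Big\}.$$

**Lemma 6.** *For each fixed triple $(\Gamma,R_+,R_-)$,*

$$\mathbb E\big[e^{W/T}\,;\ \text{this triple occurs}\big]\le e^{-2\delta\tau\#\Gamma/T}.$$

*Proof.* Let $\chi$ rise linearly from 0 to 1 on $[\delta/2,\delta]$ and be constant elsewhere. Consider the diagonal operator

$$A=W-C_1\tau\sum_\pm\sum_{Q\subset\partial R_\pm}|\rho_Q-\rho_\pm|+c_1\delta^{1-1/d}\tau\sum_{Q^*\subset\Gamma}\chi(\mathsf D_Q).$$

By Lemma 3 and (S6), we can choose $c_1$ so that the last term has expectation at most $F_\Gamma/2$ in every state. When the triple occurs,

$$A\ge W+(c\,\delta^{1-1/d}-C\delta)\,\tau\#\Gamma.\tag{S14}$$

A hop changes $A$ only if it joins two different blocks of $Y=\Gamma\cup\partial^2R_+\cup\partial^2R_-$. It then changes $A$ by at most $\kappa=C_\delta/s$.

Expand $\mathrm{Tr}(e^{-H/T}e^{A/T})$ in world lines, whose weights are positive. Along a world line with $J$ such hops, the initial value of $A$ exceeds its time average by at most $\kappa J$. Hence

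$$\mathrm{Tr}(e^{-H/T}e^{A/T})\le\mathrm{Tr}\,e^{-(\tilde H-A)/T},$$

where $\tilde H$ has the hopping amplitude on those bonds multiplied by $e^{\kappa/T}$.

We have $\tilde H\ge H-C_\delta\sum' n_x/s$, with the sum over the face sites of the blocks of $Y$. Use $n/s\le s^{1/4}+s^{-1/4}n^2/s^2$ and Lemma 1. The correction is then at most

$$o(\tau)\#\Gamma+o(1)\big(F_\Gamma+F_{\partial^2R_+}+F_{\partial^2R_-}\big).$$

Evaluate the last trace by the variational principle, in its own Gibbs state, which is symmetric. Split $F_\Lambda$ over $\Gamma,R_+,R_-$ by (S1). The term $W$ changes $\nu_0$ into $\nu_\pm$ on $R_\pm$, so Lemma 5 applies there. The second term of $A$ cancels the density term in that lemma. The third term and the hopping correction are absorbed by $F_\Gamma$ and $\delta F_{\partial^2R_\pm}$.

After dividing by the partition function, we obtain $\mathbb E\,e^{A/T}\le e^{C\delta\tau\#\Gamma/T}$. For small $\delta$, $c\,\delta^{1-1/d}$ exceeds any fixed multiple of $\delta$. Together with (S14), this proves the lemma. ∎

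*Proof of the Theorem.* At most $C^j$ connected sets of $j$ blocks contain a given block. Given $\Gamma$, there are at most $2C^{\#\Gamma}$ choices of signs. Every component of $\Gamma$ has at least $k$ blocks. Summing Lemma 6 over triples therefore gives, for large $s$,

$$\mathbb E\,e^{(W+\delta\tau\#\Gamma)/T}\le2\exp(\mathcal Ne^{-k}).$$

Let $q_k$ be the probability that a given block lies in a contour of diameter at least $k$. By Jensen's inequality,

$$\mathbb E\,W+\delta\tau\mathcal Nq_k\le2T\mathcal Ne^{-k}.\tag{S15}$$

We next bound $\mathbb E\,W$ from below. Call a block *regular* if it lies in no contour and in no small hull. The probability $\pi_k$ that a block is not regular satisfies

$$\pi_k\le q_1+\sum_{j<k}(2j+1)^dq_j.\tag{S16}$$

Concavity of $f$ gives

$$f(\nu_+)-f(\nu_0)\ge-(\rho_*-2\delta)(\nu_+-\nu_0),\qquad f(\nu_-)-f(\nu_0)\ge2\delta(\nu_0-\nu_-).$$

So a regular block in $R_\pm$ contributes at least $\delta\ell^d|\nu_\pm-\nu_0|$ to $W$. Any other block contributes at least $-\ell^d(\nu_+-\nu_-)(\rho_*+\rho_Q)$.

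We know that $\langle\rho_Q\rangle=\rho_*/2$, and $\langle\rho_Q^2\rangle\le C$ by Lemma 1 and (S7). Thus a block is regular with a prescribed sign with probability $\frac12+O(\delta+\sqrt{\pi_k})$. It follows that

$$\pi_k\le c\delta^2\quad\Longrightarrow\quad\mathbb E\,W\ge\tfrac14\delta\,(\nu_+-\nu_-)L^d\ge0.\tag{S17}$$

Now we use induction on $k$. Lemma 3, (S6) and (S7) give $q_1=o(1)$. Suppose that $q_j\le2Te^{-j}/(\delta\tau)$ for all $j<k$, which is vacuous for $k=1$. Then (S16) gives $\pi_k=o(1)$ uniformly in $k$, so (S17) applies. Equation (S15) then gives the same bound on $q_k$.

The induction continues up to $k=\lfloor\ln\mathcal N\rfloor$, where $\mathcal Ne^{-k}<3$. There (S15) and (S17) yield

$$\nu_+-\nu_-\le\frac{24T}{\delta L^d}.$$

This is statement (ii).

Let $L\to\infty$ at fixed $s$, along a subsequence on which $\nu_\pm$ converge to a common limit $\nu_c$. The limiting scaled density is at most $2\delta$ below $\nu_c$, and at least $\rho_*-2\delta$ above it. By (S9) it is at most $\rho_*+o(1)$ just above $\nu_c$. Since $\nu_c=\nu_*+o(1)$ and $f=o(1)$, statement (i) follows.

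For (iii), translation invariance and (S6) give $\mathbb E|\bar z_B-\bar z_{B'}|^2=o(r^2/s)$ for adjacent cells. Lemma 1 gives $\mathbb E|z_x-\bar z_{B(x)}|^2=o(1)$. The triangle inequality along a chain of cells then gives $\mathbb E|z_x-z_y|^2=o(1)$ for $|x-y|\le\sqrt s/\delta$. For $x\neq y$,

$$s\,\mathbb E|z_x-z_y|^2=2n+4-2\sum_\sigma\langle a^\dagger_{x\sigma}a_{y\sigma}\rangle,$$

which proves (iii). ∎
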